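\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\vecw}{{\boldsymbol w}}
\newcommand{\vecv}{{\boldsymbol v}}
\newcommand{\vecxi}{{\boldsymbol \xi}}
\newcommand{\vecphi}{{\boldsymbol \phi}}
\DeclareMathOperator{\Toda}{Toda}

\title{A short proof of the existence and uniqueness of complete solutions of Toda equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diagonal harmonic metrics of the cyclic Higgs bundle of a holomorphic $r$-differential are governed by a Toda equation. Li and Mochizuki proved that this equation has exactly one complete solution, unless the differential is zero and the surface is not hyperbolic. We give a short proof of their theorem. Completeness is equivalent to a lower bound by one explicit metric. Under this bound, the squared distance $u$ between two solutions satisfies $\triangle u\geq cu^2$, so it vanishes. A similar inequality shows that solutions of Dirichlet problems subconverge to a complete solution. Neither estimates for harmonic bundles nor the method of super- and subsolutions are needed.
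\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cyclic Higgs bundles and the Toda equation}

Let $X$ be a connected Riemann surface, let $r\geq 2$, and let $q$ be a holomorphic $r$-differential on $X$. For a K\"ahler metric $g=g_0\,dz\otimes d\bar z$, put
\[
\triangle_g=\frac1{g_0}\partial_z\partial_{\bar z},\qquad
k_g=-2\triangle_g\log g_0,\qquad
|q|_g^2=\frac{|q(z)|^2}{g_0^r}.
\]
Thus $k_g$ is the Gaussian curvature, and $\triangle_g$ is a quarter of the Laplace--Beltrami operator. Let $H\subset\R^r$ be the hyperplane $\sum w_i=0$, with its Euclidean norm. We write $\Toda(q,g)$ for the set of smooth maps $\vecw=(w_1,\ldots,w_r):X\to H$ such that
\begin{equation}\label{eq:toda}
\triangle_gw_i=A_{i-1}-A_i-\frac{r+1-2i}{4}k_g\qquad(i=1,\ldots,r),
\end{equation}
where
\[
A_i=e^{w_{i+1}-w_i}\quad(1\leq i\leq r-1),\qquad A_0=A_r=|q|_g^2e^{w_1-w_r}.
\]
This is the Hitchin equation for diagonal metrics of determinant one on the cyclic Higgs bundle $\bigoplus_{i=1}^rK_X^{(r+1-2i)/2}$ associated to $q$; see \cite[\S2]{LM}. We work only with the equation.

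\subsection{Existence and uniqueness of complete solutions}

Following \cite{LM}, a solution is \emph{complete} if the metrics $A_1g,\ldots,A_{r-1}g$ are all complete, and \emph{real} if $w_i+w_{r+1-i}=0$ for all $i$. The surface $X$ is hyperbolic, parabolic or elliptic according as its universal cover is the unit disk $\D$, the plane $\C$ or $\mathbb P^1$. We give a new proof of the main theorem of \cite{LM}.

\begin{thm}[Li--Mochizuki]\label{thm:main}
If $X$ is hyperbolic or $q\not\equiv0$, then $\Toda(q,g)$ contains exactly one complete solution, and this solution is real. If $X$ is parabolic or elliptic and $q\equiv0$, then $\Toda(q,g)=\emptyset$.
\end{thm}

The case $r=2$ goes back to Wan \cite{Wan}, Wan--Au \cite{WanAu} and Li \cite{Li}. For general $r$, Li and Mochizuki first show that any two complete solutions are mutually bounded. For this they combine Simpson's inequality \cite{Simpson}, lower bounds for commutators and the Cheng--Yau maximum principle. A further argument with the Omori--Yau principle then gives uniqueness. For existence they restrict to real solutions and use super- and subsolutions in the manner of Guest--Lin \cite{GL}. They treat in turn bounded differentials on $\D$, all differentials on $\D$, and, by gluing, differentials on $\C$. This part depends on sharp estimates for the ratios $A_i/A_{i+1}$, to which they devote a separate section. Miyatake \cite{Mi26} has recently extended the theorem to non-smooth subharmonic weights, following the same general strategy.

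\subsection{The method and its sources}

Our main observation is that two solutions need not be shown to be mutually bounded. A common \emph{lower} bound for their metrics is enough, and the Schwarz lemma provides one. The reason is the identity
\[
(a-a')(\log a-\log a')=\min(a,a')\,|t|\,(e^{|t|}-1),\qquad t=\log(a/a'),
\]
whose right side is at least $\min(a,a')\,t^4/6$. It leads at once to an inequality $\triangle u\geq cu^2$ for $u=|\vecw-\vecw'|^2$. The same computation for $u=|\vecw|^2$ both solves the Dirichlet problem and bounds all solutions locally. Thus existence on $\D$ and on $\C$ is proved by one argument, with no reduction to real solutions and no comparison between different $A_i$. Besides uniformization and standard facts on the Poisson equation, we quote only the Omori--Yau maximum principle and the Leray--Schauder fixed point theorem.

The individual tools are not new. From \cite{LM} we keep the curvature bound for the metrics $A_ig$, the explicit solution for $q\equiv0$, and the use of uniqueness to obtain reality and to descend from the universal cover. Lemma \ref{lem:CY} is a case of the Cheng--Yau principle \cite{CY}, and Proposition \ref{prop:lower} is a form of Yau's Schwarz lemma \cite{Yau78}; we include their short proofs. Estimates from $\triangle u\geq cu^2$ are due to Keller and Osserman \cite{Keller,Osserman}. Brezis \cite{Brezis} used such estimates, with test functions, to prove existence and uniqueness for scalar equations on $\R^N$ without conditions at infinity. The convexity behind our computation appears in Miyatake's treatment of \eqref{eq:toda} as a Kazdan--Warner equation \cite{Mi21}. The Dirichlet problem was solved in greater generality by Donaldson \cite{Donaldson} and Miyatake \cite{Mi25}, and limits of its solutions are used in \cite{LM2,LM3}. The minimum principle in Proposition \ref{prop:exist} is Ahlfors' argument applied to a system, in the spirit of Dai--Li \cite{DL}.

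\subsection{Organization of the paper}

Section \ref{sec:flat} rewrites the equation on $\D$ and $\C$ and records two elementary lemmas. For these two surfaces, Section \ref{sec:unique} proves uniqueness and non-existence, and Section \ref{sec:exist} proves existence. The passage to a general surface is made in \S\ref{subsec:general}.

\section{Toda equations on the disk and the plane}\label{sec:flat}

Until \S\ref{subsec:general}, $X$ is $\D$ or $\C$. We identify $q$ with a holomorphic function, and a conformal metric $a\,dz\otimes d\bar z$ with the positive function $a$. We set $\triangle=\partial_z\partial_{\bar z}$ and read indices modulo $r$. The letters $c$ and $C$ denote constants that may change from line to line, with $c>0$ and $C\geq 0$.

\subsection{The Euclidean form of the equation}

Replacing $w_i$ by $w_i-\frac{r+1-2i}{2}\log g_0$ turns \eqref{eq:toda} into the system
\begin{equation}\label{eq:flat}
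\triangle w_i=a_{i-1}-a_i\qquad(i=1,\ldots,r)
\end{equation}
for an $H$-valued function $\vecw$, where
\[
a_i=e^{w_{i+1}-w_i}\quad(1\leq i\leq r-1),\qquad a_0=a_r=|q|^2e^{w_1-w_r}.
\]
Here $a_i=A_ig_0$, so completeness means that $a_1,\ldots,a_{r-1}$ are complete metrics. Subtracting consecutive equations gives
\begin{equation}\label{eq:loga}
\triangle\log a_i=2a_i-a_{i-1}-a_{i+1}\qquad(1\leq i\leq r-1).
\end{equation}
We will also use the numbers $\lambda_i=i(r-i)$, $0\leq i\leq r$, which satisfy
\begin{equation}\label{eq:lambda}
\lambda_0=\lambda_r=0,\qquad 2\lambda_i-\lambda_{i-1}-\lambda_{i+1}=2\quad(1\leq i\leq r-1).
\end{equation}

\subsection{A reference metric}

On $\D$, let $\gamma=(1-|z|^2)^{-2}$ and $K_0=\emptyset$. On $\C$, let $K_0=\{|z|\leq2\}$, and fix a smooth positive function $\gamma$ equal to $(|z|\log|z|^2)^{-2}$ outside $K_0$. In both cases $\gamma$ is complete, since $\int^1\frac{d\rho}{1-\rho^2}$ and $\int^\infty\frac{d\rho}{\rho\log\rho}$ diverge. Direct differentiation gives
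\begin{equation}\label{eq:gamma}
\triangle\log\gamma=2\gamma\quad\text{on }X\setminus K_0.
\end{equation}
So the curvature of $\gamma$ is $-4$ outside a compact set, and is therefore bounded.

\subsection{Two elementary lemmas}

\begin{lem}\label{lem:norm}
Let $\vecxi\in H$ and $t_i=\xi_{i+1}-\xi_i$. Then
\[
|\vecxi|\leq r^2\max_{1\leq i\leq r-1}|t_i|
\qquad\text{and}\qquad
|\vecxi|\leq r^2\max_{1\leq i\leq r}t_i.
\]
\end{lem}
\begin{proof}
Let $d=\max\xi_j-\min\xi_j$. Since $\sum\xi_j=0$, we have $|\vecxi|\leq rd$. Going from a smallest entry to a largest one along the chain $1,\ldots,r$ writes $d$ as a sum of fewer than $r$ terms $\pm t_i$ with $1\leq i\leq r-1$. Going forward around the cycle instead writes $d$ as a sum of fewer than $r$ terms $t_i$, and $\max t_i\geq0$ because $\sum t_i=0$.
\end{proof}

\begin{lem}\label{lem:parts}
If a smooth $H$-valued function $\vecxi$ satisfies $\triangle\xi_i=b_{i-1}-b_i$ for all $i$, then
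\[
\triangle|\vecxi|^2\geq2\sum_{i=1}^rb_i(\xi_{i+1}-\xi_i).
\]
\end{lem}
\begin{proof}
We have $\triangle|\vecxi|^2=2\sum|\partial_z\xi_i|^2+2\sum\xi_i(b_{i-1}-b_i)$. Drop the first sum and shift the index in $\sum\xi_ib_{i-1}$.
\end{proof}

\section{Uniqueness of complete solutions}\label{sec:unique}

\subsection{Maximum principle}

The Omori--Yau maximum principle \cite{Omori,Yau75} is the following statement. On a complete Riemannian manifold with Ricci curvature bounded below, every $C^2$ function $v$ that is bounded below has a sequence of points along which $v\to\inf v$, $|\nabla v|\to0$, and the lower limit of the Laplacian of $v$ is nonnegative.

\begin{lem}\label{lem:CY}
Let $a$ be a complete metric on $X$ with curvature bounded below. If a smooth function $u\geq0$ satisfies $\triangle u\geq a(cu^2-C)$ with $c>0$ and $C\geq0$, then $cu^2\leq C$.
\end{lem}
\begin{proof}
Let $v=(1+u)^{-1/2}$, so that $0<v\leq1$. Differentiating $u=v^{-2}-1$ gives
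\[
\frac{cu^2-C}{(1+u)^2}\leq\frac{v^4\triangle u}{a}=\frac{6|\partial_zv|^2-2v\triangle v}{a}.
\]
Along an Omori--Yau sequence for $v$, we have $u\to\sup u$, and the upper limit of the right side is at most $0$. If $\sup u$ were infinite, the left side would tend to $c>0$. So $\sup u$ is finite, and $c(\sup u)^2\leq C$.
\end{proof}

\subsection{Completeness as a lower bound}

\begin{prop}\label{prop:lower}
A solution of \eqref{eq:flat} is complete if and only if there is $c>0$ such that $a_i\geq c\gamma$ for $1\leq i\leq r-1$.
\end{prop}
\begin{proof}
The bound implies completeness because $\gamma$ is complete. Conversely, suppose that $a=a_i$ is complete. By \eqref{eq:loga}, $\triangle\log a\leq2a$, which says that the curvature of $a$ is at least $-4$. Put $u=\gamma/a$. Outside $K_0$, \eqref{eq:gamma} gives
\[
\triangle u\geq u\,\triangle\log u\geq u(2\gamma-2a)=a(2u^2-2u)\geq a(u^2-1).
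\]
As $K_0$ is compact, $\triangle u\geq a(u^2-C)$ on $X$ for some $C$. By Lemma \ref{lem:CY}, $u$ is bounded.
\end{proof}

\subsection{The distance between two solutions}

\begin{prop}\label{prop:unique}
The system \eqref{eq:flat} has at most one complete solution.
\end{prop}
\begin{proof}
Let $\vecw$ and $\vecw'$ be complete solutions, with associated functions $a_i$ and $a_i'$. Put $\vecxi=\vecw-\vecw'$, $t_i=\xi_{i+1}-\xi_i$ and $u=|\vecxi|^2$. Then $a_i=a_i'e^{t_i}$ for every $i$, including $i=r$. Lemma \ref{lem:parts} with $b_i=a_i-a_i'$ gives
\[
\triangle u\geq2\sum_{i=1}^r(a_i-a_i')t_i
=2\sum_{i=1}^r\min(a_i,a_i')\,|t_i|\,(e^{|t_i|}-1).
\]
Discard the term $i=r$, which is nonnegative. In the others, $\min(a_i,a_i')\geq c\gamma$ by Proposition \ref{prop:lower}, and $e^{|t_i|}-1\geq|t_i|^3/6$. By the first inequality of Lemma \ref{lem:norm},
\[
\triangle u\geq c\gamma\sum_{i=1}^{r-1}t_i^4\geq c\gamma u^2.
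\]
Lemma \ref{lem:CY}, with the metric $\gamma$ and $C=0$, gives $u=0$.
\end{proof}

\subsection{The zero differential on the plane}

\begin{prop}\label{prop:none}
If $X=\C$ and $q\equiv0$, then \eqref{eq:flat} has no solution.
\end{prop}
\begin{proof}
Given a solution, put $L=\sum_{i=1}^{r-1}\lambda_i$ and $u=\prod_{i=1}^{r-1}a_i^{\lambda_i/L}$, so that $0<u\leq\max a_i$. Since $a_0=a_r=0$, \eqref{eq:loga} and \eqref{eq:lambda} give
\[
\triangle\log u=\frac2L\sum_{i=1}^{r-1}a_i\geq\frac2Lu.
\]
Hence $\triangle u\geq\frac2Lu^2$. Lemma \ref{lem:CY} for the Euclidean metric gives $u=0$, a contradiction.
\end{proof}

\section{Existence of a complete real solution}\label{sec:exist}

For an $H$-valued function $\vecw$, put $V=\sum_{i=1}^ra_i$. Let $V_0=r-1+|q|^2$ be the value of $V$ for $\vecw=0$. Suppose that $\triangle w_i=\sigma(a_{i-1}-a_i)$ for all $i$, with a constant $\sigma\in[0,1]$. Lemma \ref{lem:parts} and the inequality $te^t\geq e^t-1$ give
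\begin{equation}\label{eq:basic}
\triangle|\vecw|^2\geq2\sigma\sum_{i=1}^ra_i(w_{i+1}-w_i)\geq2\sigma(V-V_0)\geq-2V_0.
\end{equation}

\subsection{Dirichlet problem}

We use the Leray--Schauder theorem in the following form \cite[Theorem 11.3]{GT}. Let $T$ be a continuous map of a Banach space to itself which sends bounded sets to relatively compact sets. If the solutions of $v=\sigma Tv$, $0\leq\sigma\leq1$, form a bounded set, then $T$ has a fixed point.

\begin{lem}\label{lem:dirichlet}
Let $B=\{|z|\leq R\}\subset X$ and $\vecphi\in H$. There is a continuous map $\vecw:B\to H$, equal to $\vecphi$ on $\partial B$, which is a smooth solution of \eqref{eq:flat} in the interior.
\end{lem}
\begin{proof}
For $\vecv\in C^0(B,H)$, form the functions $a_i$ from $\vecw=\vecphi+\vecv$. Let $T\vecv\in C^0(B,H)$ be the solution of the linear problem
\[
\triangle(T\vecv)_i=a_{i-1}-a_i,\qquad T\vecv|_{\partial B}=0.
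\]
The Green operator of $B$ is bounded from $C^0(B)$ to $C^1(B)$, so $T$ is continuous and sends bounded sets to relatively compact sets. If $\vecv=\sigma T\vecv$, then $\vecw$ is smooth in the interior by elliptic regularity, and satisfies \eqref{eq:basic}. Thus $|\vecw|^2+C|z|^2$ is subharmonic for $C=2\max_BV_0$, and $|\vecw|^2\leq|\vecphi|^2+CR^2$. Hence $T$ has a fixed point $\vecv$, and $\vecw=\vecphi+\vecv$ is the required solution.
\end{proof}

\subsection{A local bound for all solutions}

\begin{lem}\label{lem:local}
Suppose that $q\not\equiv0$. Let $U\subset X$ be open and $K\subset U$ compact. There is a constant $C$ such that $|\vecw|\leq C$ on $K$ for every solution $\vecw$ of \eqref{eq:flat} on $U$.
\end{lem}
\begin{proof}
All constants in this proof are independent of $\vecw$. Put $u=|\vecw|^2$. The second inequality of Lemma \ref{lem:norm} gives $V\geq\min(1,|q|^2)\,e^{|\vecw|/r^2}$. Taking logarithms and using $\max(\log V,0)^4\leq24V$, we obtain
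\[
u^2\leq C\bigl(V+(\log|q|)^4\bigr)
\]
away from the zeros of $q$. So \eqref{eq:basic} with $\sigma=1$ yields, almost everywhere,
\[
cu^2\leq\triangle u+F,\qquad F=2V_0+2(\log|q|)^4.
\]
The function $F$ is locally integrable, because the zeros of $q$ are isolated and of finite order.

Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ on the $\delta$-neighbourhood $K'$ of $K$, for some $\delta>0$. Then $|\triangle(\chi^4)|\leq C\chi^2$. Multiply the last inequality by $\chi^4$, integrate by parts and apply the Cauchy--Schwarz inequality:
\[
c\int\chi^4u^2\leq C\int\chi^2u+\int\chi^4F\leq C\Bigl(\int\chi^4u^2\Bigr)^{1/2}+C.
\]
Thus $\int\chi^4u^2\leq C$, and so $\int_{K'}u\leq C$. By \eqref{eq:basic}, $u+C|z|^2$ is subharmonic on $K'$ for a suitable $C$. The mean value inequality on disks of radius $\delta$ now bounds $u$ on $K$.
\end{proof}

\subsection{The disk and the plane}

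\begin{prop}\label{prop:exist}
If $X=\D$ or $q\not\equiv0$, then \eqref{eq:flat} has a complete solution.
\end{prop}
\begin{proof}
If $X=\D$ and $q\equiv0$, define $\vecw:\D\to H$ by $a_i=\lambda_i\gamma$ for $1\leq i\leq r-1$. Then $w_i+\frac{r+1-2i}{2}\log\gamma$ is constant, so $\triangle w_i=-(r+1-2i)\gamma=a_{i-1}-a_i$. This is a complete solution.

Now let $q\not\equiv0$. Exhaust $X$ by an increasing sequence of closed disks $B_n$ centred at $0$, all containing $K_0$ in their interiors. The function $\gamma$ is constant on $\partial B_n$. By Lemma \ref{lem:dirichlet}, there is a solution $\vecw^{(n)}$ on $B_n$ with $a_i^{(n)}=\gamma$ on $\partial B_n$ for $1\leq i\leq r-1$. We claim that the positive numbers
\[
\mu_n=\min_{1\leq i\leq r-1}\ \min_{B_n}\ \frac{a_i^{(n)}}{\lambda_i\gamma}
\]
are bounded away from zero. Let the minimum be attained for the index $j$ at the point $P$. There are three cases.
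\begin{itemize}
\item If $P\in\partial B_n$, then $\mu_n=1/\lambda_j$.
\item If $P\in K_0$, then $\mu_n\geq c$ with $c$ independent of $n$, by Lemma \ref{lem:local} with $U$ the interior of $B_1$.
\item Otherwise $P$ is an interior minimum point of $\log(a_j^{(n)}/\gamma)$ outside $K_0$. At $P$ we have $a_j^{(n)}=\mu_n\lambda_j\gamma$ and $a_{j\pm1}^{(n)}\geq\mu_n\lambda_{j\pm1}\gamma$. The latter also holds when $j\pm1$ is $0$ or $r$, since $\lambda_0=\lambda_r=0$. By \eqref{eq:loga}, \eqref{eq:lambda} and \eqref{eq:gamma},
\[
0\leq\triangle\log\frac{a_j^{(n)}}{\gamma}
=2a_j^{(n)}-a_{j-1}^{(n)}-a_{j+1}^{(n)}-2\gamma\leq2(\mu_n-1)\gamma
\]
at $P$. Hence $\mu_n\geq1$.
\end{itemize}
This proves the claim.

By Lemma \ref{lem:local}, the $\vecw^{(n)}$ are locally uniformly bounded, and then so are the $\triangle\vecw^{(n)}$. By interior estimates for the Poisson equation and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty_{\mathrm{loc}}(X)$ to a solution. The limit satisfies $a_i\geq(\inf_n\mu_n)\lambda_i\gamma$ for $1\leq i\leq r-1$, so it is complete.
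\end{proof}

\subsection{General Riemann surfaces}\label{subsec:general}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be any connected Riemann surface. Solutions of \eqref{eq:toda} pull back under locally biholomorphic maps. If $X$ is parabolic or elliptic, there is such a map $\C\to X$. So Proposition \ref{prop:none} proves the second assertion.

Suppose that $X$ is hyperbolic or $q\not\equiv0$. Since $\mathbb P^1$ carries no nonzero holomorphic $r$-differential, the universal cover $p:\widetilde X\to X$ has $\widetilde X=\D$, or $\widetilde X=\C$ and $p^*q\not\equiv0$. By Propositions \ref{prop:unique} and \ref{prop:exist}, $\Toda(p^*q,p^*g)$ contains exactly one complete solution. Deck transformations preserve $p^*q$ and $p^*g$, so they fix this solution, and it descends to $X$. A metric on $X$ is complete if and only if its pullback is. This gives existence and uniqueness on $X$.

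Finally, the substitution $\vecw\mapsto(-w_r,\ldots,-w_1)$ exchanges $A_i$ and $A_{r-i}$, and preserves \eqref{eq:toda}. It therefore fixes the unique complete solution, which means that this solution is real.
\end{proof}

\begin{rem}
For $q\not\equiv0$ and $X\neq\mathbb P^1$, we used only that $|q|_g^2$ is smooth and nonnegative and that $(\log|q|_g)^4$ is locally integrable. The same proof therefore gives a unique complete solution, which is real, when $|q|_g^2$ is replaced by any smooth function $Q\geq0$ with $\log Q\in L^4_{\mathrm{loc}}$. No subharmonicity is required. The non-smooth weights of \cite{Mi26} and the quantitative estimates of \cite{LM} are not treated here.
\end{rem}

\end{document}
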